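\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sh}{{\mathcal S}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\wh}{\widehat}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title[Littlewood-Richardson rules and width]
{Littlewood-Richardson rules and the width of a tableau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The Littlewood-Richardson rule \cite{LR} computes products of Schubert
classes on a Grassmannian by counting tableaux whose words satisfy a
lattice condition. Stembridge \cite{St1} found a rule of the same kind
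for Schur's $P$- and $Q$-functions, with marked shifted tableaux and a
more delicate lattice condition. By work of Hiller and Boe \cite{HB}
and Pragacz \cite{Pr}, it governs the cohomology of the maximal
isotropic Grassmannians. We deduce both rules from the Pieri formulas
by means of one statistic on standard tableaux, which we call the
width.

The classical rule already has very short proofs, such as \cite{RS}
and \cite{St2}. We do not claim to improve on these; our gain is in
Stembridge's rule, and the classical one is proved on the way.
Stembridge's own proof depends on the theory of shifted tableaux of
Worley \cite{W} and Sagan \cite{Sa}. Other treatments are found in
\cite{HH, Sh} and, using crystals, in \cite{CK, GLP}. The shortest
proof known to us is that of Buch, Kresch and Tamvakis \cite{BKT},
which also starts from the Pieri formula. It uses slides on marked
tableaux with two exceptional moves, a case analysis showing that they
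preserve the lattice condition, marked and unmarked holes, and a study
of how sliding paths cross. The verifications must then be repeated
for reverse slides.

We keep from \cite{BKT} the idea that it is enough to make the proposed
rule commute with Pieri multiplication, but need none of the steps
just listed. The marks are removed at the outset by standardization,
after which the lattice condition only prescribes the widths of
certain intervals of entries. The commutation comes from a product of
involutions, each of which exchanges two consecutive entries, so it is
automatically a bijection. To see that it respects widths, one changes
a single box in a sequence of boxes. This step is the same for
ordinary and shifted shapes, with no special case on the diagonal.

The ingredients have a history. The involutions are those of Bender
and Knuth \cite{BK}, and their product is tableau switching
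\cite{H, BSS}. Fact~\ref{local} below is a local form of the
invariance of the longest increasing subsequence under jeu de taquin,
which Thomas and Yong extended to increasing tableaux
\cite[Thm.~6.1]{TY}. Closest to our method is the paper of Clifford,
Thomas and Yong \cite{CTY}, who combine that theorem with a doubling of
shifted tableaux and a Pieri formula to prove a $K$-theoretic rule
stated in terms of rectification. We double tableaux as Buch and
Samuel do \cite{BS}. Our condition on widths is a version of the one
defining the decomposition tableaux of Kra\'skiewicz \cite{K} and
Serrano \cite{Se}, and a related reformulation of the lattice
condition appears in \cite{CK}. What we add are the direct proofs of
Fact~\ref{local} and Lemma~\ref{dictB}, which lead to Stembridge's
tableaux without insertion or rectification. The only results assumed
in the proofs are the Schubert bases and the two Pieri formulas.

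\section{The classical rule for Grassmannians of type $A$}
\label{secA}

Let $X$ be the Grassmannian of $k$-planes in $\C^{k+m}$. The ring
$H^*X=H^*(X,\Z)$ has a basis of Schubert classes $\sigma_\lambda$,
indexed by the partitions $\lambda\subset(m^k)$, with
$\sigma_\emptyset=1$. Pieri's formula \cite[\S 9.4]{F} says that for
$1\leq p\leq m$, the product $\sigma_p\sigma_\mu$ is the sum of the
$\sigma_\kappa$ such that $\kappa/\mu$ is a {\em horizontal strip} of
size $p$, that is, has $p$ boxes in distinct columns. If $\nu$ has
$\ell$ parts, this gives
\begin{equation}
\label{gen}
\sigma_{\nu_\ell}\,\sigma_{(\nu_1,\dots,\nu_{\ell-1})}
=\sigma_\nu+\text{lexicographically larger terms},
\end{equation}
so by induction the classes $\sigma_p$ generate $H^*X$.

A {\em tableau} is a skew diagram filled with positive integers, with
weakly increasing rows and strictly increasing columns. It has
{\em content} $\nu$ if each $i$ occurs $\nu_i$ times. The {\em reading
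order} takes the rows from top to bottom, and each row from right to
left; the entries in this order form the {\em word} of the tableau.
Write $N_a(\uu)$ for the number of letters $a$ in a word $\uu$. An
{\em LR tableau} is one such that $N_i(\uu)\geq N_{i+1}(\uu)$ for every
$i$ and every initial segment $\uu$ of its word. For
$\nu\subset(m^k)$, define a linear operator on $H^*X$ by
\begin{equation}
\label{defL}
L_\nu(\sigma_\mu)=\sum_\kappa
\#\{\text{LR tableaux of shape $\kappa/\mu$ and content $\nu$}\}\,
\sigma_\kappa .
\end{equation}

\begin{prop}
\label{commA}
The operators $L_\nu$ commute with each other.
\end{prop}

For the proof, we call a skew diagram filled with integers an
{\em array} if both its rows and its columns increase strictly. An
array with $N$ boxes containing $1,\dots,N$ is a {\em standard
tableau}. (Arrays with repeated entries will occur in
Section~\ref{secB}.) The box in row $r$ and column $s$ is denoted
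$(r,s)$. Recall that if one box of a skew diagram is weakly northwest
of another, then the diagram contains the rectangle that they span.

A {\em chain} in an array $S$ is a sequence of boxes along which both
the column numbers and the entries decrease strictly. Nothing is
required of the rows. For a set $I$ of integers, the {\em width}
$h(S,I)$ is the largest number of boxes in a chain with entries in $I$.

\begin{fact}
\label{straight}
If $I$ is an interval, then $h(S,I)$ is attained by a chain whose row
numbers increase weakly.
\end{fact}

\begin{proof}
Among the longest chains, take one with the least sum of entries. If it
had a step from $(r,s)$ to $(r',s')$ with $r'<r$, then the entry of
$(r',s)$ would lie strictly between the entries of these two boxes.
Replacing $(r,s)$ by $(r',s)$ would lower the sum.
\end{proof}

Such a chain follows the reading order. Conversely, a step forward in
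the reading order to a smaller entry must go strictly west. Thus, for
an interval $I$, the width is the length of the longest decreasing
subsequence of the word of $S$ with letters in $I$.

Given a partition $\nu$, cut $\{1,\dots,|\nu|\}$ into consecutive
intervals $B_1,B_2,\dots$ of sizes $\nu_1,\nu_2,\dots$. A standard
tableau $S$ with $|\nu|$ boxes is {\em $\nu$-tight} if
\begin{equation}
\label{tight}
h(S,B_i)=h(S,B_i\cup B_{i+1})=\nu_i\qquad\text{for all } i\geq 1.
\end{equation}

\begin{lemma}
\label{dictA}
On any skew shape, the LR tableaux of content $\nu$ are in bijection
with the $\nu$-tight standard tableaux.
\end{lemma}

\begin{proof}
Replace the $i$'s of a tableau of content $\nu$, in reading order, by
the elements of $B_i$ in decreasing order. This is a bijection onto the
standard tableaux $S$ in whose word every $B_i$ is decreasing, that is,
those with $h(S,B_i)=\nu_i$. A decreasing subsequence with letters in
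$B_i\cup B_{i+1}$ amounts to a choice of $(i+1)$'s in an initial
segment $\uu$ of the original word, and of $i$'s after $\uu$. Hence
\[
h(S,B_i\cup B_{i+1})=\max_{\uu}\,
\bigl(N_{i+1}(\uu)+\nu_i-N_i(\uu)\bigr),
\]
which equals $\nu_i$ for all $i$ exactly when the tableau is LR.
\end{proof}

The next fact is the heart of the argument. Two boxes are
{\em neighbors} if they share an edge.

\begin{fact}
\label{local}
Let $S$ be an array in which every $j$ has a neighbor $j+1$ and every
$j+1$ has a neighbor $j$. If $I$ is an interval containing $j$ and
$j+1$, then $h(S,I\ssm\{j\})=h(S,I\ssm\{j+1\})$.
\end{fact}

\begin{proof}
Suppose that a chain with entries in $I\ssm\{j\}$ uses a box $x$
containing $j+1$. Replace $x$ by a neighbor containing $j$. The result
is a chain, unless this neighbor is to the left of $x$ and the next box
$y$ of the chain lies in its column. In that case $y$ is above the $j$,
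since its entry is smaller. The right neighbor of $y$ then lies above
$x$, so its entry is strictly between those of $y$ and $x$, and we
replace $x$ by this box instead. Either way we get a chain of the same
length with entries in $I\ssm\{j+1\}$. This proves one inequality. The
other follows by rotating $S$ through $180^\circ$ and negating its
entries.
\end{proof}

\begin{proof}[Proof of Proposition \ref{commA}]
Let $\alpha$ and $\beta$ be partitions of $a$ and $b$. By
Lemma~\ref{dictA}, the coefficient of $\sigma_\kappa$ in
$L_\beta L_\alpha(\sigma_\mu)$ counts the standard tableaux of shape
$\kappa/\mu$ in which the entries $1,\dots,a$ form an $\alpha$-tight
tableau and the remaining entries, lowered by $a$, form a $\beta$-tight
one. It therefore suffices to find a permutation $\Phi$ of the standard
tableaux on any shape with $a+b$ boxes such that
\begin{equation}
\label{switch}
h(\Phi S,I)=h(S,I+a)\qquad\text{and}\qquad h(\Phi S,J+b)=h(S,J)
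\end{equation}
for all intervals $I\subset[1,b]$ and $J\subset[1,a]$.

Let $t_j$ be the involution on standard tableaux which exchanges $j$
and $j+1$ if they are not neighbors, and does nothing if they are. For
an interval $I$ containing $j$ and $j+1$ we have
\begin{equation}
\label{step}
h(t_jS,I\ssm\{j+1\})=h(S,I\ssm\{j\}).
\end{equation}
Indeed, in the first case the two sides refer to the same chains, and
the second case is Fact~\ref{local}. Applying (\ref{step}) to
$I=[u,v+1]$ with $j=u,\dots,v$ in turn, we obtain
\[
h(t_v\cdots t_{u+1}t_uS,\,[u,v])=h(S,\,[u+1,v+1]).
\]
The $t_j$ with $j<u$ do not move the entries in $[u+1,v+1]$, and those
with $j>v$ do not move the entries in $[u,v]$. So the product
$R_i=t_{i+b-1}\cdots t_{i+1}t_i$ satisfies $h(R_iS,I)=h(S,I+1)$ for
every interval $I\subset[i,i+b-1]$, and
\[
\Phi=\Phi_{a,b}=R_1R_2\cdots R_a
\]
satisfies the first equation in (\ref{switch}).

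The second equation is the first one for $\Phi_{b,a}$, because
$\Phi_{a,b}=\Phi_{b,a}^{-1}$. To check this, note that both sides are
products of the factors $t_{i+j-1}$ for $1\leq i\leq a$ and
$1\leq j\leq b$. On the left they are sorted by increasing $i$ and then
by decreasing $j$; on the right, by decreasing $j$ and then by
increasing $i$. Two factors change their relative order only if one of
them has both the larger $i$ and the larger $j$. Their subscripts then
differ by at least $2$, so they commute.
\end{proof}

Set $\lambda^\vee=(m-\lambda_k,\dots,m-\lambda_1)$. We give the rule
both in its usual form and in the form of \cite[Thm.~1]{BKT}.

\begin{thm}
\label{thmA}
For $\lambda,\mu,\nu\subset(m^k)$, the coefficient of $\sigma_\nu$ in
$\sigma_\lambda\sigma_\mu$ is the number of LR tableaux of shape
$\nu/\mu$ and content $\lambda$. It is also the number of LR tableaux
of shape $\lambda^\vee/\mu$ and content $\nu^\vee$.
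\end{thm}

\begin{proof}
We use three observations.

(a) {\em $L_{(p)}$ is multiplication by $\sigma_p$.} A filling by $1$'s
is a tableau precisely when its shape is a horizontal strip.

(b) {\em $L_\lambda(1)=\sigma_\lambda$.} The word of an LR tableau of
non-skew shape starts with $1$, so the $1$'s make up the top row. By
induction row $i$ is filled with $i$'s, and this filling is LR.

(c) {\em Multiplication by $\sigma_p$ is self-adjoint for the form
$\langle\sigma_\lambda,\sigma_\mu\rangle=\delta_{\lambda,\mu^\vee}$.}
A half turn of the rectangle carries $\lambda^\vee/\mu$ to
$\mu^\vee/\lambda$ and preserves horizontal strips.

Since the $\sigma_p$ generate the ring, (a) and
Proposition~\ref{commA} show that $L_\lambda$ commutes with
multiplication by any class. By (b), then,
$L_\lambda(\sigma_\mu)=\sigma_\mu L_\lambda(1)=\sigma_\lambda\sigma_\mu$,
which is the first assertion. Likewise (c) extends to multiplication by
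any class, so
\[
\langle\sigma_{\nu^\vee},\sigma_\mu\sigma_\lambda\rangle
=\langle\sigma_\mu\sigma_{\nu^\vee},\sigma_\lambda\rangle
=\langle L_{\nu^\vee}(\sigma_\mu),\sigma_\lambda\rangle ,
\]
which is the second.
\end{proof}

\section{Stembridge's rule for maximal isotropic Grassmannians}
\label{secB}

Let $Y=OG(n,2n+1)$ be the variety of $n$-planes in $\C^{2n+1}$ on which
a fixed nondegenerate symmetric form vanishes. The Schubert basis
$\tau_\lambda$ of $H^*Y=H^*(Y,\Z)$ is indexed by the partitions
$\lambda$ with distinct parts taken from $\{1,\dots,n\}$. All
partitions in this section are of this kind, and $\lambda^\vee$ now
has the complementary set of parts. The {\em shifted diagram}
$\Sh(\lambda)$ consists of the boxes $(r,s)$ with
$r\leq s<r+\lambda_r$, and for $\mu\subset\kappa$ we put
$\Sh(\kappa/\mu)=\Sh(\kappa)\ssm\Sh(\mu)$. The Pieri formula of
\cite{HB} reads
\begin{equation}
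\label{pieriB}
\tau_p\,\tau_\mu=\sum_\kappa 2^{\,d(\kappa/\mu)-1}\,\tau_\kappa
\qquad(1\leq p\leq n).
\end{equation}
Here $d(\kappa/\mu)$ is the number of edge-connected components of
$\Sh(\kappa/\mu)$, and $\kappa/\mu$ runs over the horizontal strips of
size $p$. Equivalently, $\Sh(\kappa/\mu)$ has $p$ boxes, no two on the
same diagonal $s-r=\text{const}$. As in (\ref{gen}), the $\tau_p$
generate $H^*Y$.

A {\em marked tableau} is a filling of $\Sh(\kappa/\mu)$ by letters
$1'<1<2'<2<\cdots$ with weakly increasing rows and columns, in which no
marked letter $i'$ is repeated in a row and no unmarked letter $i$ is
repeated in a column. A box containing $i$ or $i'$ has {\em value} $i$,
and the content counts the boxes of each value. In other words, the
values increase weakly along rows and columns, and
\begin{equation}
\label{marks}
\begin{gathered}
\text{of two boxes of equal value in a row, the right one is unmarked;}\\
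\text{of two boxes of equal value in a column, the upper one is marked.}
\end{gathered}
\end{equation}
Let $\w$ be the word of the tableau. Form $\wh\w$ by reversing $\w$ and
substituting $i'\mapsto i$ and $i\mapsto(i+1)'$. Following \cite{BKT},
we speak of an {\em LRS tableau} if for every $i\geq1$:
\begin{itemize}
\item[(i)] each letter $i+1$ or $(i+1)'$ of $\w\wh\w$ has strictly more
letters $i$ than letters $i+1$ before it (only unmarked letters are
counted);
\item[(ii)] the last box of value $i$ in reading order, if there is
one, is unmarked.
\end{itemize}
The two assertions below are Stembridge's rule and its form in
\cite[Thm.~2]{BKT}.

\begin{thm}
\label{thmB}
The coefficient of $\tau_\nu$ in $\tau_\lambda\tau_\mu$ is the number
of LRS tableaux of shape $\Sh(\nu/\mu)$ and content $\lambda$. It is
also the number of LRS tableaux of shape $\Sh(\lambda^\vee/\mu)$ and
content $\nu^\vee$.
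\end{thm}

Define operators $L_\nu$ on $H^*Y$ as in (\ref{defL}), by counting LRS
tableaux of shape $\Sh(\kappa/\mu)$. Once more the main point is the
following.

\begin{prop}
\label{commB}
The operators $L_\nu$ on $H^*Y$ commute with each other.
\end{prop}

Let $S$ be a {\em standard shifted tableau}: a numbering of
$\Sh(\kappa/\mu)$ by $1,\dots,N$, without marks, which increases along
rows and columns. Copy the entry of each box $(r,s)$ into its mirror
image $(s,r)$. A shifted diagram $\Sh(\kappa)$ and its mirror image
together form a Young diagram, so the result is an array $S^\#$. We set
\[
h(S,I)=h(S^\#,I),
\]
and define {\em $\nu$-tight} by (\ref{tight}) as before. A {\em hook}
in $S$ is a sequence of boxes with decreasing entries which moves first
forward and then backward in the reading order. Either phase may be
empty.

\begin{fact}
\label{hook}
If $I$ is an interval, then $h(S,I)$ is the largest number of boxes in
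a hook with entries in $I$.
\end{fact}

\begin{proof}
The forward steps of a hook go strictly west and its backward steps go
strictly north. The box $(r,s)$ where it turns has $r\leq s$, so
reflecting the boxes after this one gives a chain in $S^\#$.
Conversely, take a chain as in Fact~\ref{straight}. It consists of
boxes of $S$ in reading order, followed by boxes below the main
diagonal. The mirror images of the latter move strictly north, hence
backward. Reflecting them gives a hook, whichever way the step between
the two parts goes.
\end{proof}

\begin{lemma}
\label{dictB}
On any shifted skew shape, the LRS tableaux of content $\nu$ are in
bijection with the $\nu$-tight standard shifted tableaux.
\end{lemma}

\begin{proof}
Take any filling of content $\nu$ which satisfies (ii). Go through it
in reading order, replacing each $i$ by the largest unused element of
$B_i$ and each $i'$ by the smallest. In the resulting numbering $S$,
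for boxes $x,y$ of equal value,
\begin{equation}
\label{order}
\text{if $x$ is read before $y$, then}\quad
S(x)>S(y)\iff x\text{ is unmarked}.
\end{equation}
Listed in decreasing order, $B_i$ runs forward through the unmarked
boxes of value $i$ and then backward through the marked ones. We thus
have a bijection onto the numberings in which each $B_i$ runs forward
and then backward; its inverse marks the boxes reached by backward
steps. By (\ref{marks}) and (\ref{order}), the filling is a marked
tableau exactly when $S$ is standard. So by Fact~\ref{hook}, the marked
tableaux satisfying (ii) correspond to the standard $S$ with
$h(S,B_i)=\nu_i$ for all $i$.

It remains to show that (i) fails for a given $i$ if and only if some
hook with entries in $B_i\cup B_{i+1}$ has more than $\nu_i$ boxes. To
lighten the notation we write $1,2$ for $i,i+1$.

Suppose that (i) fails at a letter $e$ of $\w\wh\w$. Select the $2$'s
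before $e$, then $e$, then the $1$'s after $e$. As $\w\wh\w$ has
$\nu_1$ letters $1$, we have selected more than $\nu_1$ letters. Their
boxes move forward and then backward, and we claim that their numbers
decrease. The numbers of all the $2$'s decrease along $\w\wh\w$, as do
those of all the $1$'s, and this settles the case $e=2$. If $e$ is a
$2'$ in $\w$, its number is in $B_2$ and is below those of the $2$'s in
$\w$. If $e$ is a $2'$ in $\wh\w$, its box holds an unmarked $1$, so
its number is in $B_1$ and is above those of the $1$'s in $\wh\w$. In
each case we have the required hook.

Conversely, take a hook with entries in $B_1\cup B_2$ and more than
$\nu_1$ boxes. Since $\nu_2\leq\nu_1$, it has a step from a box $x$ of
value $2$ to a box $y$ of value $1$. Write $N_a(z)$ for the number of
letters $a$ in $\w$ before the box $z$.

If this step is forward, so are the earlier ones. By (\ref{order}), the
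earlier boxes of the hook are unmarked $2$'s read before $x$. Also by
(\ref{order}), an unmarked $1$ read before $x$ has a number larger than
$S(y)$, so it is not in the hook. Therefore
\[
\nu_1<\bigl(N_2(x)+1\bigr)+\bigl(\nu_1-N_1(x)\bigr).
\]
Thus $N_1(x)\leq N_2(x)$, and (i) fails at $x$.

If the step is backward, so are the later ones. By (\ref{order}), the
later boxes of the hook are letters $1'$ read before $y$, while a $2'$
read before $y$ has a number smaller than $S(x)$ and is not in the
hook. Therefore
\[
\nu_1<\bigl(\nu_2-N_{2'}(y)\bigr)+\bigl(N_{1'}(y)+1\bigr),
\]
that is, $\nu_1-N_{1'}(y)\leq\nu_2-N_{2'}(y)$. These two numbers count
the $1$'s and the $2$'s in $\w\wh\w$ up to and including the letter of
$\wh\w$ that comes from $y$. That letter is $1$ or $2'$. But if (i)
held, every initial segment ending in $1$ or $2'$ would have more $1$'s
than $2$'s.
\end{proof}

\begin{example}
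Here are two marked tableaux of shape $\Sh((4,2)/(2))$ and content
$(3,1)$, with their arrays $S^\#$.
\[
\begin{matrix}\cdot&\cdot&1'&1\\ &1&2& \end{matrix}
\ \longmapsto\
\begin{matrix}\cdot&\cdot&1&3\\ \cdot&2&4& \\ 1&4&& \\ 3&&& \end{matrix}
\qquad\qquad
\begin{matrix}\cdot&\cdot&1'&2\\ &1&1& \end{matrix}
\ \longmapsto\
\begin{matrix}\cdot&\cdot&1&\mathbf{4}\\ \cdot&\mathbf{2}&\mathbf{3}& \\
\mathbf{1}&3&& \\ 4&&& \end{matrix}
\]
The first is an LRS tableau, and its longest chains have three boxes.
The second is not, as the chain in boldface shows.
\end{example}

\begin{proof}[Proof of Proposition \ref{commB}]
Define $t_j$ on standard shifted tableaux as in Section~\ref{secA}. If
$j$ and $j+1$ are not neighbors in $S$, the two sides of (\ref{step})
again refer to the same chains. If they are neighbors, so are their
mirror images, and Fact~\ref{local} applies to $S^\#$. Hence
(\ref{step}) holds. The proof of Proposition~\ref{commA} now applies
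unchanged, with Lemma~\ref{dictB} in place of Lemma~\ref{dictA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition~\ref{commB}, we need only check the analogues of
(a), (b) and (c) in the proof of Theorem~\ref{thmA}.

(a) For content $(p)$, condition (i) is automatic. By (\ref{marks}), a
box with a left neighbor must be unmarked and a box with a lower
neighbor must be marked. These demands are compatible exactly when no
two boxes share a diagonal. They then determine all marks except in the
last box of each component, and (ii) determines one of those. This
leaves $2^{d(\kappa/\mu)-1}$ tableaux, in agreement with
(\ref{pieriB}).

(b) In an LRS tableau of non-skew shape, the first box read has value
$1$ by (i), hence so does the whole top row. No other box has value
$1$: otherwise $(2,2)$ would, and $(1,2)$ would be both marked and
unmarked. By (\ref{marks}) and (ii) the top row is unmarked. Deleting
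it and lowering the values, we find by induction that row $i$ is filled
with unmarked $i$'s. This filling is LRS because the row lengths
decrease strictly. So $L_\lambda(1)=\tau_\lambda$.

(c) The reflection $(r,s)\mapsto(n+1-s,n+1-r)$ reverses each diagonal
of the staircase $\Sh(n,\dots,1)$. On the diagonal $s-r=q$, the diagram
$\Sh(\lambda)$ occupies the first $\#\{i:\lambda_i>q\}$ of the $n-q$
boxes, so its image is the complement of $\Sh(\lambda^\vee)$. The
reflection therefore carries $\Sh(\lambda^\vee/\mu)$ to
$\Sh(\mu^\vee/\lambda)$, and these two shapes have the same coefficient
in (\ref{pieriB}).
\end{proof}

\begin{remark}
The other maximal isotropic Grassmannians are covered as in
\cite{BKT}. The variety $OG(n+1,2n+2)$ is isomorphic to $Y$ and has the
same structure constants. For the Lagrangian Grassmannian $LG(n,2n)$,
the numbers in Theorem~\ref{thmB} are multiplied by
$2^{\ell(\lambda)+\ell(\mu)-\ell(\nu)}$, where $\ell$ denotes the
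number of parts \cite{Pr}.
\end{remark}

\end{document}
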